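\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{result}{Result}
\newcommand{\nn}{\nonumber\\}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\snorm}[1]{\left\| #1 \right\|_{*}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\trace}[1]{{\rm Tr}\left\{ #1 \right\}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}
\title{Exact coarse-graining master equations for periodically driven systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that temporal coarse-graining of a driven open quantum system can be made exact at finite coupling.
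For Gaussian reservoirs with coupling rate $\Gamma$ and correlations that decay exponentially on a time $\tau_B$, the time-convolutionless expansion converges, uniformly in time and in the driving, whenever $\Gamma\tau_B\le 1/8$.
Suppose in addition that the second-order coarse-graining generator has strictly positive rates, as it does for generic periodic driving.
Below an explicit coupling threshold, the time-averaged density matrix then obeys a Lindblad-Gorini-Kossakowski-Sudarshan (LGKS) equation with no error term.
Moreover, a single time-independent LGKS generator reproduces the exact dynamics up to a periodic dressing and an initial slip.
Its truncations are of LGKS form as well, and their errors decrease geometrically with the order, uniformly in time.
A qubit example shows that without the positivity condition no such dressing can improve on an error of order $\Gamma\tau_B$.
\end{abstract}

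\maketitle

\section{Introduction}

A periodically driven closed system is described by a Floquet Hamiltonian and a periodic kick operator.
Once both are known, the state at any time follows from one matrix exponential.
One would like the same for an open system, with the Floquet Hamiltonian replaced by a generator of Lindblad-Gorini-Kossakowski-Sudarshan (LGKS) form~\cite{lindblad,gks}.
The usual route to such a generator employs Born, Markov, and secular approximations~\cite{kohler}.
The last of these is unreliable near degenerate quasienergies~\cite{hone}, and comparisons with numerically exact solutions show that it can dominate the error~\cite{mickiewicz}.

Temporal coarse-graining~\cite{lidar,schaller} yields LGKS generators without a secular approximation.
Hotz and Schaller~\cite{hotz} compared its variants for driven qubits.
They found that coarse-graining over one period did not provide the improved time-independent generator they were looking for.
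The most accurate scheme was dynamical coarse-graining (DCG), which is of second order in the interaction and needs a new generator for every time.
They suggested that the LGKS form itself might be too restrictive.

Rigorous error bounds are usually expressed through the product $\eps=\Gamma\tau_B$ of a coupling rate and the reservoir correlation time.
For a fixed coarse-graining time, the bounds are of order $\sqrt{\eps}$ and grow with time~\cite{mozgunov,scandi}.
The universal Lindblad equation has a residual of order $\Gamma\eps$ after a near-identity transformation of the state~\cite{nathan2020,nathan2024}.
For undriven systems, time-uniform bounds are known.
They are of order up to $\sqrt{\eps}$ for a broad class of coarse-graining schemes~\cite{ikeuchi}, and of order $\eps$ for the Davies equation~\cite{merkli} and for a recent nonsecular equation~\cite{pei}.

Higher accuracy has been reached by giving up the LGKS form.
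Agerskov and Nathan~\cite{agerskov} constructed an asymptotic sequence of time-local equations, whose residual at the optimal order is bounded by roughly $\Gamma e^{-2/\sqrt{\eps}}$.
Since LGKS equations for the bare state face known limitations~\cite{tupkary}, they asked whether a transformation of the state can yield an LGKS equation of higher order.

Here we answer this question for reservoirs with exponentially decaying correlations.
We first remove the residual of the time-local equation altogether.
We then show that for generic periodic driving the answer is affirmative to all orders, with a convergent series, and that the transformation can be taken to be coarse-graining itself.
Without a genericity condition the answer is negative.
We state the general results in Sec.~\ref{SEC:method} and apply them to three qubit models in Secs.~\ref{SEC:noise},~\ref{SEC:circular}, and~\ref{SEC:linear}.
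The proofs are given in the appendices.

\section{Exact coarse-graining for periodically driven open systems}\label{SEC:method}

We consider a system of finite dimension $d\ge2$ with total Hamiltonian
\begin{align}
H(t)=H_S(t)+\sum_\alpha A_\alpha\otimes B_\alpha+H_B\,.
\end{align}
Here $H_S(t)$ is continuous, the finitely many coupling operators are hermitian, and $\norm{A_\alpha}\le1$.
System and reservoir are uncorrelated at $t=0$.
The reservoir is stationary and Gaussian, i.e., the $B_\alpha$ have zero mean and obey Wick's theorem.
Bold operators refer to the interaction picture, e.g., $\bm{A}_\alpha(t)=U_S^\dagger(t)A_\alpha U_S(t)$.
We assume that the correlation functions $C_{\alpha\beta}(u)=\trace{\bm{B}_\alpha(u)B_\beta\rho_B}$ are continuous and satisfy
\begin{align}\label{EQ:decay}
4\sum_{\alpha\beta}|C_{\alpha\beta}(u)|\le\frac{\Gamma}{\tau_B}e^{-u/\tau_B}\,,\qquad u\ge0\,,
\end{align}
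and we set $\eps=\Gamma\tau_B$.
Their Fourier transforms are $\gamma_{\alpha\beta}(\omega)=\int C_{\alpha\beta}(u)e^{\ii\omega u}du$.
An example is the ohmic thermal reservoir with
\begin{align}\label{EQ:ohmic}
\gamma(\omega)=\frac{\Gamma_0\,\omega}{(1-e^{-\beta\omega})\cosh(\omega/\omega_{\rm c})}\,.
\end{align}
Shifting the integration contour shows that it obeys~\eqref{EQ:decay} with finite $\Gamma$ for any $1/\tau_B<\min(2\pi/\beta,\pi\omega_{\rm c}/2)$.

The exact reduced dynamics in the interaction picture is denoted by $\bm{\rho}(t)=\Lambda(t)\rho_0$.
Superoperators are measured in the diamond norm.
A subscript $n$ marks the term of order $n$ in the correlation functions, i.e., of order $2n$ in the interaction.

Every generator that preserves trace and hermiticity can be written as
\begin{align}
\cX\rho=-\ii[h,\rho]+\sum_{ij}k_{ij}\Big[F_i\rho F_j^\dagger-\frac12\{F_j^\dagger F_i,\rho\}\Big]
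\end{align}
with an orthonormal basis $F_i$ of the traceless matrices and a unique hermitian matrix $k$~\cite{gks}.
We define its smallest rate by
\begin{align}
\mu(\cX)=\frac2d\,\lambda_{\rm min}(k)\,.
\end{align}
The generator is of LGKS form if and only if $\mu(\cX)\ge0$.
The normalization is chosen such that (App.~\ref{APP:rate})
\begin{align}\label{EQ:lipschitz}
|\mu(\cX)-\mu(\cY)|\le\norm{\cX-\cY}\,.
\end{align}

\subsection{Time-local generator}

Let $\cK_n(t)$ be the terms of the time-convolutionless expansion~\cite{breuer}, such that $\cK_1$ is the time-dependent Redfield generator.
Let $\cK_n^\infty(t)$ be the same terms with the initial time moved to $-\infty$.
We write $c_n=\binom{2n}{n}/(n+1)$ for the Catalan numbers.

\begin{result}\label{RES:tcl}
Let $\eps\le1/8$. For any driving and all $t\ge0$, the equation $\dot\Lambda=\cK(t)\Lambda$ holds exactly with $\cK=\sum_{n\ge1}\cK_n$, where
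\begin{align}\label{EQ:catalan}
\norm{\cK_n(t)},\,\norm{\cK_n^\infty(t)}\le c_{n-1}(2\eps)^{n-1}\Gamma\,.
\end{align}
In particular,
\begin{align}\label{EQ:a}
\norm{\cK(t)}\le a\equiv\frac{2\Gamma}{1+\sqrt{1-8\eps}}\,,
\end{align}
and the remainder after $n\ge1$ terms is at most $\Gamma(8\eps)^n$.
For $\eps\le1/32$ one also has $\norm{\cK(t)-\cK^\infty(t)}\le4\Gamma e^{-t/(2\tau_B)}$.
\end{result}

The proof is given in App.~\ref{APP:tcl}.
The bounds depend neither on $d$ nor on $H_S(t)$.
Under~\eqref{EQ:decay}, the residual $\Gamma e^{-2/\sqrt\eps}$ of Ref.~\cite{agerskov} is thus replaced by zero.
The threshold cannot be raised by more than a factor of eight.
Indeed, the resonant damped Jaynes-Cummings model has a generator that diverges at finite times~\cite{breuer} as soon as, in our normalization, $\eps>1$.

The proof uses the fixed-point relation between memory kernel and time-local generator of Nestmann, Bruch, and Wegewijs~\cite{nestmann}.
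Brandner~\cite{brandner} showed that autonomous equations with a sufficiently weak, exponentially bounded memory kernel admit an exact long-time generator and a slippage matrix.
Convergent diagrammatic expansions for undriven systems are also known~\cite{deroeck2010,deroeck2011}.
What Result~\ref{RES:tcl} adds is an explicit threshold and termwise bounds that require only the two-point function and hold for arbitrary driving.

\subsection{Finite coarse-graining time}

The generator $\cK(t)$ is in general not of LGKS form.
We therefore consider the coarse-grained density matrix
\begin{align}
\bar{\bm\rho}(t)=\av{\bm\rho}_t\,,\qquad \av{f}_t\equiv\frac1\tau\int_t^{t+\tau}f(s)\,ds\,.
\end{align}
Averaged states were used in Ref.~\cite{scandi} as an intermediate step towards an approximate LGKS equation.
We find that no approximation is needed.

\begin{result}\label{RES:window}
Let $\eps\le1/8$ and $a\tau\le1$. For any driving there is a generator $\cL_\tau(t)$, independent of $\rho_0$, such that
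\begin{align}\label{EQ:window}
\frac{d}{dt}\bar{\bm\rho}(t)=\cL_\tau(t)\bar{\bm\rho}(t)
\end{align}
holds exactly for all $t\ge0$, with
\begin{align}\label{EQ:windowbound}
\norm{\cL_\tau(t)-\av{\cK_1}_t}\le a^2(\tau+2\tau_B)\,.
\end{align}
It is of LGKS form whenever $\mu(\av{\cK_1}_t)\ge a^2(\tau+2\tau_B)$.
The map from $\bm\rho(t)$ to $\bar{\bm\rho}(t)$ is invertible, and $\norm{\bar{\bm\rho}(t)-\bm\rho(t)}_1\le a\tau/2$.
\end{result}

The proof is given in App.~\ref{APP:window}.
The average $\av{\cK_1}_t$ differs by at most $\eps/\tau$ from the second-order coarse-graining generator of Ref.~\cite{hotz} for the interval $[t,t+\tau]$.
Thus $\cL_\tau$ is the exact counterpart of that generator.
The positivity condition involves only second-order quantities.
Its left side is linear in the coupling rate, and its right side is quadratic.

\subsection{Long-term coarse-graining}

Now let $H_S$ have period $T=2\pi/\Omega$, such that $U_S(t)=U_{\rm kick}(t)e^{-\ii\bar Ht}$.
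To accommodate nearly degenerate quasienergies, we split off a small hermitian part $V$ of $\bar H$ with $[V,\bar H]=0$, as is done for undriven systems in Ref.~\cite{trushechkin}.
The simplest choice is $V=0$.
With $\cV=-\ii[V,\cdot\,]$ we define
\begin{align}
\tilde\Lambda(t)=e^{t\cV}\Lambda(t)\,,\qquad
\tilde\cK(t)=e^{t\cV}\cK^\infty(t)e^{-t\cV}\,.
\end{align}
The Schr\"odinger picture is recovered from $\tilde\Lambda$ with the unitary $U_{\rm kick}(t)e^{-\ii(\bar H-V)t}$.

Let $\tilde E_j$ be the eigenvalues of $\bar H-V$.
Let $\delta$ be the smallest nonzero modulus among the frequencies
\begin{align}\label{EQ:frequencies}
\tilde E_j-\tilde E_k-\tilde E_l+\tilde E_m+n\Omega\,,\qquad n\in\mathbb{Z}\,,
\end{align}
and set $\tau_F=\pi/\delta$.
The leading generator and its smallest rate are
\begin{align}
\cL_1=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\tilde\cK_1(t)\,dt\,,\qquad\mu_1=\mu(\cL_1)\,.
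\end{align}
For $V=0$, $\cL_1$ is the long-term coarse-graining generator of Ref.~\cite{hotz}, including the Lamb shift.
For fast driving one may instead take $V=\bar H$, which gives $\tau_F=T/2$.

\begin{result}\label{RES:floquet}
Suppose that $\norm{\cV}\tau_F\le1/8$ and
\begin{align}\label{EQ:conditions}
r&\equiv\Gamma\max(32\tau_B,11\tau_F)\le1\,,\nn
\mu_1&\ge5\Gamma^2(\tau_F+\tau_B)\,.
\end{align}
Then there are a time-independent LGKS generator $\cL=\cV+\cL_1+\cL_2+\ldots$ and invertible maps $W(t)$ and $Z(t)$, both preserving trace and hermiticity, such that
\begin{align}\label{EQ:floquet}
\tilde\Lambda(t)=W(t)\,e^{t\cL}\,Z(t)
\end{align}
holds exactly for all $t\ge0$.
The dressing $W$ is $T$-periodic in the Schr\"odinger picture, and
\begin{align}\label{EQ:dressing}
\norm{W(t)-1}&\le2a\tau_F\,,\nn
\norm{Z(t)-1}&\le\tfrac54(2a\tau_F+10\eps)\,,\nn
\norm{Z(t)-Z(\infty)}&\le13\eps\,e^{-2t/(5\tau_B)}\,.
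\end{align}
For every $n\ge1$, let the superscript $[n]$ denote truncation after order $n$. Then $\cL^{[n]}$ is of LGKS form and
\begin{align}\label{EQ:truncation}
&\sup_{t\ge0}\norm{\tilde\Lambda(t)-W^{[n]}(t)\,e^{t\cL^{[n]}}Z^{[n]}(t)}\nn
&\qquad\qquad\le\Big(2+\frac{3\Gamma}{\mu_1}\Big)r^n\,.
\end{align}
\end{result}

The proof is given in Apps.~\ref{APP:floquet} and~\ref{APP:truncation}.
The generator is computed once, $W$ is needed over one period, and the slip $Z$ settles within a few correlation times.
This contrasts with DCG, which requires a new generator for each $t$.
Since $r$ is proportional to $\eps$ and $\Gamma/\mu_1$ does not depend on the overall coupling strength, Eq.~\eqref{EQ:truncation} is a time-uniform error of order $\eps^n$ for arbitrary $n$.
If the dressing and the slip are dropped, Eqs.~\eqref{EQ:floquet} and~\eqref{EQ:dressing} still give $\|\tilde\Lambda(t)-e^{t\cL}\|\le5a\tau_F+15\eps$ for all times.

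We also obtain a Kraus map for one period.
Let $\cU$ be conjugation by $e^{-\ii(\bar H-V)T}$, which commutes with $\cL$.
The Schr\"odinger-picture evolution over $N$ periods is exactly $W(0)(\cU e^{T\cL})^NZ(NT)$, and $\cU e^{T\cL}$ is completely positive.

Finally, $\mu_1$ controls Result~\ref{RES:window} as well.
For $V=0$, its positivity condition holds for all $t\ge0$ if
\begin{align}\label{EQ:taurange}
\mu_1\ge\frac{\Gamma(2\tau_F+\tau_B)}{\tau}+a^2(\tau+2\tau_B)\,.
\end{align}
At sufficiently weak coupling, any fixed coarse-graining time $\tau>\Gamma(2\tau_F+\tau_B)/\mu_1$ therefore gives an exact LGKS equation.

\subsection{Positivity of the rates}

Whenever $\mu_1>0$, the conditions~\eqref{EQ:conditions} hold below a finite coupling strength.
It remains to decide when this is the case.

\begin{result}\label{RES:span}
Let the matrix $\gamma_{\alpha\beta}(\omega)$ be positive definite for all $\omega$.
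For $V=0$, one has $\mu_1>0$ if and only if
\begin{align}\label{EQ:span}
{\rm span}\,\{1,\bm A_\alpha(t):t\in\mathbb R,\ \text{all }\alpha\}=\mathbb C^{d\times d}\,.
\end{align}
If some $A_\alpha$ is not a multiple of the identity, this holds on an open and dense set of continuous $T$-periodic Hamiltonians.
On every compact subset of this set, Result~\ref{RES:floquet} applies with suitable $V$ below a common coupling threshold, even across quasienergy degeneracies.
\end{result}

The proof is given in App.~\ref{APP:span}.
The driving is essential here.
For an undriven system with one coupling operator, the diagonal of $\bm A(t)$ in the energy basis is constant.
The span then has dimension at most $d^2-d+2$, so that~\eqref{EQ:span} fails for $d\ge3$.
Periodic driving supplies the missing directions through its sidebands.

\section{Noisy qubit}\label{SEC:noise}

We first show that the results improve on DCG, and that the positivity condition cannot simply be dropped.
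For both purposes it suffices to take $H_S=0$, which is periodic for any $T$.
We couple a qubit through the first $\ell\in\{2,3\}$ Pauli matrices to reservoirs with
\begin{align}\label{EQ:noise}
C_{\alpha\beta}(u)=\delta_{\alpha\beta}\frac{\Gamma}{4\ell\tau_B}e^{-|u|/\tau_B}\,.
\end{align}

\subsection{Isotropic noise}

For $\ell=3$, the Bloch vector decays at the asymptotic rate $\Gamma[2/3+\eps/9+O(\eps^2)]$, see App.~\ref{APP:noise}.
DCG misses the second term.
At $t=1/\Gamma$, its error in the Bloch vector of a pure initial state is $e^{-2/3}\eps/9+O(\eps^2)$.

In contrast, we have $\mu_1=\Gamma/3$ and may choose $T=2\tau_B$, such that $\tau_F=\tau_B$.
Result~\ref{RES:floquet} then applies for all $\eps\le1/32$, and the error at order $n$ is at most $11(32\eps)^n$ for all times.

\subsection{Transverse noise}

For $\ell=2$, condition~\eqref{EQ:span} fails.
The transverse and longitudinal rates are
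\begin{align}\label{EQ:rates}
\Gamma_\perp&=\Gamma\Big[\frac12-\frac\eps8+O(\eps^2)\Big]\,,\nn
\Gamma_\parallel&=\Gamma\Big[1+\frac\eps2+O(\eps^2)\Big]\,.
\end{align}
They violate the inequality $\Gamma_\parallel\le2\Gamma_\perp$ obeyed by LGKS generators.
This fourth-order effect was found by Skinner and coworkers~\cite{budimir,laird}.
Result~\ref{RES:tcl} controls the higher orders, and the violation then rules out even time-dependent generators and dressings.

\begin{result}\label{RES:nogo}
Let $\ell=2$ and $\eps\le1/104$.
For each $t$, let $\Phi(t)$ be a propagator of some possibly time-dependent LGKS equation, and let $W(t)$ and $Z(t)$ preserve trace and hermiticity.

(i) If $W$, $Z$, and their inverses are bounded in time, then $\Lambda=W\Phi Z$ cannot hold for all $t\ge0$.

(ii) If $\norm{W-1},\norm{Z-1}\le b\eps\le1/2$, then at $t=N/\Gamma$ with $N=24b+132$ one has $\norm{\Lambda-W\Phi Z}\ge e^{-2N}\eps$.
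\end{result}

The proof is given in App.~\ref{APP:noise}.
The constant in (ii) is tiny, but it does not depend on $\eps$.
Hence no LGKS construction with a dressing of order $\eps$ that applies to all systems can have an error of higher order than the universal Lindblad equation.
Related obstructions are known in the adiabatic elimination of fast degrees of freedom from LGKS equations~\cite{burgarth,tokieda}.

\section{Circular driving}\label{SEC:circular}

As a second model, we take the circularly driven qubit of Ref.~\cite{hotz},
\begin{align}
H_S(t)=\frac\Delta2\sigma^z+P\left(\sigma^+e^{-\ii\Omega t}+\sigma^-e^{+\ii\Omega t}\right)
\end{align}
with $P>0$.
Instead of a rotating-wave coupling we use $A=\sigma^x$ and the reservoir~\eqref{EQ:ohmic}.
Define $\Omega_R>0$ and $\theta$ by $\Omega_R\cos\theta=\Delta-\Omega$ and $\Omega_R\sin\theta=2P$.
In terms of the Pauli operators $s^z,s^\pm$ of the dressed basis, the coupling operator is
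\begin{align}
\bm A(t)&=e^{\ii\Omega t}\Big[\frac{\sin\theta}{2}s^z+\cos^2\!\frac\theta2\,e^{\ii\Omega_Rt}s^+\nn
&\qquad\qquad-\sin^2\!\frac\theta2\,e^{-\ii\Omega_Rt}s^-\Big]+{\rm h.c.}
\end{align}

For $\Omega_R<\Omega/2$ and $V=0$, its six frequencies are distinct and $\delta=\min(\Omega_R,\Omega-2\Omega_R)$.
The matrix $k$ of $\cL_1$ is diagonal in the basis $s^z/\sqrt2,s^\mp$, see Eq.~\eqref{EQ:form}, with entries
\begin{align}
k_z&=\tfrac12\sin^2\theta\,[\gamma(\Omega)+\gamma(-\Omega)]\,,\\
k_\mp&=\cos^4\!\frac\theta2\,\gamma(\pm\Omega_R\pm\Omega)+\sin^4\!\frac\theta2\,\gamma(\pm\Omega_R\mp\Omega)\,.\nonumber
\end{align}
Thus $\mu_1=\min(k_z,k_-,k_+)>0$, and all conditions of Result~\ref{RES:floquet} are explicit.
Each of the three rates contains an emission process at positive frequency, so their positivity does not rely on thermal absorption.

\section{Linear driving}\label{SEC:linear}

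Our last example is the fast-driving model of Ref.~\cite{hotz},
\begin{align}
H_S(t)=\frac\Delta2\sigma^z+\lambda\cos(\Omega t)\sigma^x\,,\qquad A=\sigma^z\,,
\end{align}
again with the reservoir~\eqref{EQ:ohmic}.
Its Floquet states are not needed to verify~\eqref{EQ:span}, since the Heisenberg equation gives
\begin{align}
\bm A(0)&=\sigma^z\,,\qquad\dot{\bm A}(0)=2\lambda\sigma^y\,,\nn
\ddot{\bm A}(0)&=2\lambda\Delta\sigma^x-4\lambda^2\sigma^z\,.
\end{align}
These are linearly independent whenever $\lambda\Delta\neq0$.
At sufficiently weak coupling, an exact time-independent LGKS generator therefore exists for every driving frequency and every nonzero amplitude.
This includes the amplitudes at which the quasienergies cross.

Because $e^{t\cL}$ contracts differences of states at least at the rate $\mu_1$ (App.~\ref{APP:truncation}), the exact dynamics forgets its initial state.
The rotating-wave benchmark of Ref.~\cite{hotz} instead retains the initial value of $\av{\sigma^z}$ forever, whereas the master equations studied there do not.
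For the reservoirs and couplings covered here, this long-time memory is an artifact of the benchmark.

\section{Conclusions}

For generic periodic driving and weak but finite coupling, the LGKS form imposes no loss of accuracy.
The coarse-grained state obeys an exact LGKS equation, and the full dynamics is generated by one time-independent LGKS generator together with a periodic dressing and an initial slip.
Truncating this representation gives errors of arbitrarily high order, uniformly in time.
For systems that violate the positivity condition, an exact time-local equation still exists, but an LGKS equation of higher order may not.

The results have limits.
Exponential decay excludes zero temperature and the nonanalytic cutoff $e^{-|\omega|/\omega_{\rm c}}$ used in the figures of Ref.~\cite{hotz}, and several of the lower-order bounds quoted in the introduction need weaker decay assumptions.
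Beyond Result~\ref{RES:tcl}, the thresholds depend on $\mu_1$, which will be very small in many-body systems.
The maps $W$ and $Z$ need not be completely positive, so a dressed truncation may violate positivity within the error~\eqref{EQ:truncation}.
We have not optimized the constants or tested the truncations numerically.

\appendix

\section{Time-local generator}\label{APP:tcl}

Throughout the appendices we write $\kappa=1/\tau_B$.
For a series $X=\sum_nX_n$ of superoperators we use the submultiplicative norm $\snorm{X}=\sum_n\norm{X_n}$.

\subsection{Memory kernel}

We expand $\Lambda(t)$ in nested commutators with the interaction and apply Wick's theorem.
The term of order $n$ is an integral over times $t_1>\ldots>t_{2n}$ and a sum over pairings of these times.
At each time, some $\bm A_\alpha$ multiplies from the left or from the right.
A pair $i<j$ thus comes with four choices of sides, and it contributes $C_{\alpha\beta}(t_i-t_j)$ or its complex conjugate.
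By~\eqref{EQ:decay}, the integrand of a pairing has norm at most
\begin{align}\label{EQ:pairing}
\prod_{(i,j)}\Gamma\kappa\,e^{-\kappa(t_i-t_j)}=(\Gamma\kappa)^n\prod_{j=1}^{2n-1}e^{-\kappa h_j(t_j-t_{j+1})}\,,
\end{align}
where $h_j$ counts the pairs that span the interval $(t_{j+1},t_j)$.
Summing over pairings gives $\norm{\Lambda_n(t)}\le(\Gamma t)^n/n!$, so the series converges for all $t$.
Each pairing preserves hermiticity.
It also annihilates the trace, since its latest vertex enters as a commutator.

We call a pairing irreducible if all $h_j\ge1$.
Splitting off the latest irreducible block of each pairing gives
\begin{align}\label{EQ:volterra}
\dot\Lambda(t)=\int_0^t\Sigma(t,s)\Lambda(s)\,ds\,.
\end{align}
Here $\Sigma_n(t,s)$ is the sum of the irreducible pairings with $t_1=t$ and $t_{2n}=s$, integrated over the inner times.
Let $\sigma_n(t-s)$ be the same expression built from the right side of~\eqref{EQ:pairing}, such that $\norm{\Sigma_n(t,s)}\le\sigma_n(t-s)$.
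For $0\le x<\kappa$, the integrals over the time differences factorize,
\begin{align}
\int_0^\infty\!\sigma_n(u)e^{xu}du=(\Gamma\kappa)^n\sum_{\rm irred.}\prod_{j=1}^{2n-1}\frac{1}{h_j\kappa-x}\,.
\end{align}

Three observations bound this sum.
First, $(h\kappa-x)^{-1}\le h^{-1}(\kappa-x)^{-1}$, also coefficient by coefficient in $x$.
Second, at most $\prod_jh_j$ pairings share a given sequence $(h_j)$.
The reason is that the sequence fixes which vertices close a pair, and a closing vertex at $t_{j+1}$ has $h_j$ possible partners.
Third, the sequences start and end at $1$, move in steps $\pm1$, and stay positive, so there are $c_{n-1}$ of them.
Therefore
\begin{align}\label{EQ:kernel}
\int_0^\infty\!\sigma_n(u)e^{xu}du\le\frac{c_{n-1}(\Gamma\kappa)^n}{(\kappa-x)^{2n-1}}\,,
\end{align}
again coefficient by coefficient.
The sum of the right sides over $n$ solves $y=\Gamma\kappa/(\kappa-x-y)$ and equals
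\begin{align}\label{EQ:y}
y(x)=\frac{2\Gamma\kappa}{\kappa-x+\sqrt{(\kappa-x)^2-4\Gamma\kappa}}
\end{align}
as long as the square root is real.

\subsection{Convergence of the expansion}

Let $G(t,s)$ be the propagator of $\cK$, defined for either order of its arguments.
Following Ref.~\cite{nestmann}, we consider
\begin{align}\label{EQ:fixedpoint}
\cK(t)=\int_{t_0}^t\Sigma(t,s)G(s,t)\,ds\,.
\end{align}
At order $n$, the right side contains only $\cK_m$ with $m<n$.
The equation thus defines $\cK_n$ recursively for $t_0=0$, and likewise $\cK_n^\infty$ with propagator $G^\infty$ for $t_0=-\infty$.
All these terms preserve hermiticity and annihilate the trace.

Let $a(z)=\sum_{n\ge1}a_nz^n$ be the formal solution of $a=y(a)$ with $\Gamma$ replaced by $z\Gamma$.
Suppose that $\norm{\cK_m(t)}\le a_m$ for all $t$ and all $m<n$.
By the Dyson series, the terms of $G(s,t)$ of order below $n$ are bounded by the corresponding coefficients of $e^{a(z)|t-s|}$.
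Equations~\eqref{EQ:kernel} and~\eqref{EQ:fixedpoint} then bound $\norm{\cK_n(t)}$ by the $n$-th coefficient of $y(a(z))$, which is $a_n$.
By induction this holds for all $n$, and for both values of $t_0$.

The equation for $a(z)$ reads $a=z\Gamma\kappa/(\kappa-2a)$, whence $a_n=c_{n-1}(2\eps)^{n-1}\Gamma$.
This proves~\eqref{EQ:catalan}.
For $\eps\le1/8$ the series converges at $z=1$ to the value~\eqref{EQ:a}, and
\begin{align}\label{EQ:aminus}
\sum_{n\ge2}a_n=a-\Gamma=2a^2\tau_B\,.
\end{align}
The remainder bound follows from $\sum_{j\ge1}c_j4^{-j}=1$.
Multiplying~\eqref{EQ:fixedpoint} for $t_0=0$ by $G(t,0)$ shows that $G(t,0)$ solves~\eqref{EQ:volterra} order by order.
As both series converge, $G(t,0)=\Lambda(t)$.

\subsection{Initial slip}\label{APP:slip}

Let $\eps\le1/32$, such that $a\le1.1\,\Gamma<\kappa/16$.
Set $D(t)=\snorm{\cK(t)-\cK^\infty(t)}\le2a$ and $\sigma=\sum_n\sigma_n$.
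For $0\le s\le t$, Duhamel's formula gives
\begin{align}
\snorm{G(s,t)-G^\infty(s,t)}\le e^{a(t-s)}\int_s^tD(v)\,dv\,.
\end{align}
Subtracting the two versions of~\eqref{EQ:fixedpoint}, we find
\begin{align}
D(t)&\le\int_t^\infty\!\sigma(u)e^{au}du\nn
&\quad+\int_0^t\!du\,\sigma(u)e^{au}\int_{t-u}^t\!D(v)\,dv\,.
\end{align}
The finite quantity $m=\sup_{0\le v\le t}e^{\kappa v/2}D(v)$ hence obeys $m\le y_0+2y_0m/\kappa$ with $y_0=y(a+\kappa/2)$.
From~\eqref{EQ:y} we have $y_0\le32\Gamma/(7+\sqrt{17})<3\Gamma$, so that $2y_0/\kappa\le3/16$ and $m<4\Gamma$.
Thus
\begin{align}\label{EQ:memoryloss}
\snorm{\cK(t)-\cK^\infty(t)}\le4\Gamma e^{-\kappa t/2}\,,
\end{align}
which completes the proof of Result~\ref{RES:tcl}.

We define $S(t)$ by $\Lambda(t)=G^\infty(t,0)S(t)$.
Then $\dot S=G^\infty(0,t)(\cK-\cK^\infty)G(t,0)$.
Since $\kappa/2-2a\ge2\kappa/5$, we have $\|\dot S\|_*\le4\Gamma e^{-2\kappa t/5}$, and therefore
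\begin{align}\label{EQ:slip}
\snorm{S(t)-1}&\le10\eps\,,\nn
\snorm{S(t)-S(\infty)}&\le10\eps\,e^{-2\kappa t/5}\,.
\end{align}

\section{Coarse-graining generators}

\subsection{Smallest rate}\label{APP:rate}

The matrix $k$ is the compression of the Choi matrix $\sum_{ij}\cX(|i\rangle\langle j|)\otimes|i\rangle\langle j|$ to the orthogonal complement of $\sum_i|ii\rangle$.
The Choi matrix is hermitian and traceless, with trace norm at most $d\norm{\cX}$.
Its operator norm is therefore at most $d\norm{\cX}/2$.
Applying this to $\cX-\cY$ gives~\eqref{EQ:lipschitz}.
Commutator terms do not affect $\mu$.

\subsection{Finite coarse-graining time}\label{APP:window}

Fix $t$, let $\bar t=t+\tau/2$, and abbreviate $G(s)=G(s,\bar t)$.
With $M=\av{G}_t$ we have
\begin{align}
\bar{\bm\rho}(t)=M\bm\rho(\bar t)\,,\qquad\frac{d}{dt}\bar{\bm\rho}(t)=\av{\cK G}_t\bm\rho(\bar t)\,.
\end{align}
For $s,s'\in[t,t+\tau]$ and $a\tau\le1$,
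\begin{align}
\norm{G(s)-G(s')}\le\sqrt e\,a|s-s'|\,.
\end{align}
The mean of $|s-\bar t|$ is $\tau/4$, so $\norm{M-1}\le\sqrt e/4<1$.
Hence $M$ is invertible, and~\eqref{EQ:window} holds with
\begin{align}
\cL_\tau(t)=\av{\cK G}_tM^{-1}\,.
\end{align}
This generator preserves hermiticity and annihilates the trace.

The difference $\av{\cK G}_t-\av{\cK}_tM$ is the mean of $\cK(s)[G(s)-G(s')]$ over $s$ and $s'$.
As the mean of $|s-s'|$ is $\tau/3$, we obtain
\begin{align}
\norm{\cL_\tau(t)-\av{\cK}_t}\le\frac{\sqrt e/3}{1-\sqrt e/4}\,a^2\tau<a^2\tau\,.
\end{align}
Together with~\eqref{EQ:aminus} this gives~\eqref{EQ:windowbound}, and~\eqref{EQ:lipschitz} gives the LGKS form.
The map from $\bm\rho(t)$ to $\bar{\bm\rho}(t)$ is $MG(\bar t,t)$, and $\norm{\dot{\bm\rho}}_1\le a$ bounds their distance.
This proves Result~\ref{RES:window}.

The second-order coarse-graining generator is the mean over $s\in[t,t+\tau]$ of $\int_t^s\Sigma_1(s,s')ds'$.
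This integral differs from $\cK_1(s)$ by at most $\Gamma e^{-\kappa(s-t)}$, whose mean is below $\eps/\tau$.

\subsection{Long-term coarse-graining}\label{APP:floquet}

Since $U_S(t+T)=U_S(t)U_S(T)$, every term of $\tilde\cK$ satisfies
\begin{align}\label{EQ:covariance}
f(t+T)=\cU^{-1}f(t)\,\cU\,.
\end{align}
So does the constant $\cV$.
The continuous superoperator-valued functions with this property form a Banach algebra under the supremum norm.
They are exactly the functions that become $T$-periodic after conjugation with the evolution generated by $\bar H-V$.
By Fej\'er's theorem, trigonometric polynomials with frequencies~\eqref{EQ:frequencies} are dense in this algebra.

Let $\sP f$ be the long-time mean of $f$.
It is a constant that commutes with $\cU$, and $\norm{\sP}\le1$.
Let $\sR f$ be the antiderivative of $f-\sP f$ with zero mean.
We use Bohr's inequality~\cite{bohr}: if all frequencies of a trigonometric polynomial $f$ have modulus at least $\delta$, then its zero-mean antiderivative is bounded by $\pi\sup|f|/(2\delta)$.
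It carries over to superoperators by applying linear functionals, and to the whole algebra by density.
Since $\norm{f-\sP f}\le2\norm{f}$, we obtain
\begin{align}\label{EQ:bohr}
\norm{\sR}\le\pi/\delta=\tau_F\,.
\end{align}
For $V=0$ this implies $\norm{\av{\cK_1^\infty}_t-\cL_1}\le2\Gamma\tau_F/\tau$.
Together with $\norm{\cK_1(s)-\cK_1^\infty(s)}\le\Gamma e^{-\kappa s}$, it proves the criterion~\eqref{EQ:taurange}.

We now seek $W=1+X$ with $\sP X=0$ and a constant $\cL$ such that
\begin{align}\label{EQ:intertwine}
\dot W=(\cV+\tilde\cK)W-W\cL\,.
\end{align}
This is a time-dependent form of Bloch's wave-operator equation~\cite{bloch,burgarth}.
It is satisfied if
\begin{align}\label{EQ:bloch}
\cL&=\cV+\sP(\tilde\cK W)\,,\nn
X&=\sR\left\{\tilde\cK W+[\cV,X]-X\,\sP(\tilde\cK W)\right\}\,,
\end{align}
as one checks by differentiating the second line.
For $V=0$, the first terms are $X_1=\sR\tilde\cK_1$ and $\cL_2=\sP(\tilde\cK_2+\tilde\cK_1X_1)$.

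We solve the second line in the space of series $X=\sum_{n\ge1}X_n$ whose terms obey~\eqref{EQ:covariance}, have zero mean, preserve hermiticity, and annihilate the trace.
The norm is $\snorm{X}=\sum_n\sup_t\norm{X_n(t)}$, and the right side maps this space to itself.
We have $\|\tilde\cK\|_*\le a$, and $r\le1$ implies $q\equiv a\tau_F\le1/10$.
On the ball $\snorm{X}\le2q$, the right side has norm at most
\begin{align}
q(1+2q)^2+4q\norm{\cV}\tau_F\le1.94\,q\,.
\end{align}
Its Lipschitz constant there is at most
\begin{align}
2q(1+2q)+2\norm{\cV}\tau_F\le0.49\,.
\end{align}
The contraction principle yields a solution with $\snorm{X}\le2q\le1/5$.
In particular, $W$ is invertible.

By~\eqref{EQ:aminus} and~\eqref{EQ:bloch},
\begin{align}
\sum_{n\ge2}\norm{\cL_n}\le2a^2\tau_B+2aq\le\frac52\Gamma^2(\tau_B+\tau_F)\le\frac{\mu_1}{2}\,.
\end{align}
Equation~\eqref{EQ:lipschitz} now gives
\begin{align}\label{EQ:muhalf}
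\mu(\cL)\ge\mu_1/2\,,\qquad\mu(\cL^{[n]})\ge\mu_1/2\,,
\end{align}
so all these generators are of LGKS form.

Finally, Eq.~\eqref{EQ:intertwine} shows that $W(t)e^{t\cL}W(0)^{-1}$ is the propagator of $\cV+\tilde\cK$, which is $e^{t\cV}G^\infty(t,0)$.
This proves~\eqref{EQ:floquet} with $Z(t)=W(0)^{-1}S(t)$.
The bounds~\eqref{EQ:dressing} follow from~\eqref{EQ:slip} and $\snorm{W(0)^{-1}}\le5/4$, and they hold also in the norm $\snorm{\cdot}$.
The periodicity of $W$ and the one-period formula follow from~\eqref{EQ:covariance}.

\subsection{Truncation error}\label{APP:truncation}

The terms $\cL_n$, $W_n$, and $Z_n$ are homogeneous of degree $n$ in the correlation functions.
Indeed, Eq.~\eqref{EQ:bloch} determines them recursively, because $X\mapsto\sR[\cV,X]$ has norm at most $1/4$.
The construction of these terms did not use $\mu_1$, and it remains valid when the correlation functions are multiplied by $1/r$.
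For the rescaled problem we have $\snorm{\cL-\cV}\le1.32\,\Gamma/r$, $\snorm{W-1}\le1/5$, and $\snorm{Z-1}\le2/3$.
For the original problem this means
\begin{align}\label{EQ:tails}
\|\cL-\cL^{[n]}\|&\le1.32\,\Gamma r^n\,,\nn
\|W-W^{[n]}\|&\le r^{n+1}/5\,,\nn
\|Z-Z^{[n]}\|&\le2r^{n+1}/3\,.
\end{align}

Let $\mathcal T\rho=\trace{\rho}1/d$.
The generator $g(\mathcal T-1)$ has $k=g/d$ times the identity.
By~\eqref{EQ:muhalf}, $\cL'=\cL-g(\mathcal T-1)$ is therefore of LGKS form for $g=d^2\mu_1/4\ge\mu_1$.
For any trace-annihilating $\cY$ we have $e^{t\cL}\cY=e^{-gt}e^{t\cL'}\cY$, and hence
\begin{align}
\norm{e^{t\cL}\cY}\le e^{-\mu_1t}\norm{\cY}\,.
\end{align}
Duhamel's formula with $\cY=\cL-\cL^{[n]}$ gives
\begin{align}
\big\|e^{t\cL}-e^{t\cL^{[n]}}\big\|\le1.32\,\Gamma r^n/\mu_1\,.
\end{align}

We replace the three factors in~\eqref{EQ:floquet} one at a time.
The factors and their truncations have norms at most $6/5$, $1$, and $5/3$, respectively.
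The total error is thus at most $r^{n+1}/3+2.64\,\Gamma r^n/\mu_1+4r^{n+1}/5$.
This proves~\eqref{EQ:truncation} and completes Result~\ref{RES:floquet}.

\subsection{Positivity of the rates}\label{APP:span}

Write $\bm A_\alpha(t)=\sum_\omega A_\alpha(\omega)e^{-\ii\omega t}$ with distinct frequencies $\omega$.
The series converges absolutely because $U_{\rm kick}$ is continuously differentiable.
For $V=0$, the jump term of $\cL_1$ is $\sum_{\omega\alpha\beta}\gamma_{\alpha\beta}(\omega)A_\beta(\omega)\rho A_\alpha^\dagger(\omega)$.
The quadratic form of $k$ at a traceless matrix $F$ is therefore
\begin{align}\label{EQ:form}
\sum_{\omega\alpha\beta}\gamma_{\alpha\beta}(\omega)\,\trace{F^\dagger A_\alpha(\omega)}^*\trace{F^\dagger A_\beta(\omega)}\,.
\end{align}
For positive definite $\gamma$, it vanishes if and only if $\trace{F^\dagger\bm A_\alpha(t)}=0$ for all $\alpha$ and $t$.
This proves the criterion~\eqref{EQ:span}.

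The criterion asks for a nonzero determinant built from finitely many $\bm A_\alpha(t_j)$, so it is an open condition.
For density, let $A$ be a coupling operator with nonzero traceless part.
The adjoint representation of $SU(d)$ is irreducible.
Hence there are unitaries $U_1,\ldots,U_{d^2-1}$ for which the $U_j^\dagger AU_j$ and the identity form a basis.
Choose a smooth unitary path that starts at the identity, passes through the $U_j$ at times $t_j\in(0,T)$, and is constant near $0$ and $T$.
Its Hamiltonian $H'(t)$ extends to a periodic one.
For any $H_S$, the determinant at the times $t_j$ is real analytic along $(1-s)H_S+sH'$, and it is nonzero at $s=1$.
It is thus nonzero for arbitrarily small $s$.

For the last statement, fix $H_S^0$ satisfying~\eqref{EQ:span}, with distinct quasienergies $\bar E_j^0$.
For $H_S$ near $H_S^0$, define $\bar H$ with a fixed branch of the logarithm whose cut avoids the spectrum of $U_S(T)$.
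Let $\Pi_j$ project on the eigenvalues of $\bar H$ near $\bar E_j^0$, and set $V=\bar H-\sum_j\bar E_j^0\Pi_j$.
Then $\tau_F$ is constant in this neighborhood, while $V$, $\Pi_j$, and $\cL_1$ depend continuously on $H_S$.
On a smaller neighborhood, $\norm{\cV}\tau_F\le1/8$ holds and $\mu_1$ exceeds half its value at $H_S^0$.
One coupling threshold serves this neighborhood, and a compact set is covered by finitely many of them.
This proves Result~\ref{RES:span}.

\section{Noisy qubit}\label{APP:noise}

\subsection{Rates}

The correlation functions~\eqref{EQ:noise} are real, so the reduced dynamics equals that under classical Gaussian noise.
The Bloch vector is rotated by $2\sum_\alpha B_\alpha(t)J_\alpha$, where $(J_\alpha)_{jk}=-\varepsilon_{\alpha jk}$.
Let $Q=\sum_{\alpha\le\ell}J_\alpha^2$, such that $\Sigma_1(u)=(\Gamma\kappa/\ell)e^{-\kappa u}Q$.

At second order there are two irreducible pairings, each with $(h_j)=(1,2,1)$ and time integral $1/(2\kappa^3)$.
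The nested one carries the matrix $\sum_\alpha J_\alpha QJ_\alpha$.
The crossed one carries $\sum_{\alpha\beta}(J_\alpha J_\beta)^2=-Q$, since $J_\alpha^4=-J_\alpha^2$ and $(J_\alpha J_\beta)^2=0$ for $\alpha\ne\beta$.
Equation~\eqref{EQ:fixedpoint} gives $\cK_1^\infty=\Gamma Q/\ell$ and
\begin{align}
\cK_2^\infty&=\int_0^\infty\!\Sigma_2(u)\,du-\int_0^\infty\!u\,\Sigma_1(u)\,du\;\cK_1^\infty\nn
&=\frac{\Gamma\eps}{\ell^2}\Big[\frac12\sum_\alpha J_\alpha QJ_\alpha-\frac12Q-Q^2\Big]\,.
\end{align}

For $\ell=3$ we have $Q=-2$ and $\cK_2^\infty=-\Gamma\eps/9$.
On Bloch vectors, all generators are multiples of the identity.
DCG gives $\exp\int_0^t\cK_1$, whereas the exact map is $\exp\int_0^t\cK$.
The rescaling argument of App.~\ref{APP:truncation}, applied to~\eqref{EQ:memoryloss}, shows that $\int_0^\infty\sum_{n\ge2}\norm{\cK_n-\cK_n^\infty}dt=O(\eps^2)$.
At $t=1/\Gamma$ the two exponents thus differ by $\eps/9+O(\eps^2)$, which gives the error stated in Sec.~\ref{SEC:noise}.

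For $\ell=2$ we have $Q=-{\rm diag}(1,1,2)$ and $\sum_\alpha J_\alpha QJ_\alpha=2$.
Hence $\cK_2^\infty=\Gamma\eps\,{\rm diag}(1/8,1/8,-1/2)$.
Symmetry under rotations about $z$ and under a rotation by $\pi$ about $x$ forces $\cK^\infty=-{\rm diag}(\Gamma_\perp,\Gamma_\perp,\Gamma_\parallel)$ to all orders.
By~\eqref{EQ:catalan} and $c_{j+1}\le4c_j$, the remainder in each rate~\eqref{EQ:rates} is at most $8\Gamma\eps^2/(1-8\eps)$.
For $\eps\le1/104$ we conclude that
\begin{align}\label{EQ:violation}
\Gamma_\parallel-2\Gamma_\perp\ge\frac34\Gamma\eps-\frac{24\Gamma\eps^2}{1-8\eps}\ge\frac12\Gamma\eps\,.
\end{align}

\subsection{Obstruction}

A map that preserves trace and hermiticity acts on the traceless hermitian matrices by a real $3\times3$ matrix, whose norm is at most the diamond norm.
If its singular values are $s_1\ge s_2\ge s_3>0$, we define $F=\ln(s_1s_2/s_3)$.

Every LGKS propagator has $F\le0$, an inequality known from the theory of divisible channels~\cite{wolf}.
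To see this, take $F_i=\sigma^i/\sqrt2$.
The symmetric part of the Bloch generator is then ${\rm Re}\,k-{\rm Tr}\,k$.
It has trace $-2{\rm Tr}\,k$ and is bounded below by $-{\rm Tr}\,k$.
Hence $s_3^2\ge\exp(-2\int{\rm Tr}\,k\,dt)=s_1s_2s_3$.
In contrast, Eq.~\eqref{EQ:violation} gives
\begin{align}
F(G^\infty(t,0))=(\Gamma_\parallel-2\Gamma_\perp)t\ge\Gamma\eps t/2\,.
\end{align}

Multiplying from either side by an invertible $Y$ changes $F$ by at most $3\max(\ln\|Y\|,\ln\|Y^{-1}\|)$.
If $\Lambda=W\Phi Z$, then $\Phi=W^{-1}G^\infty SZ^{-1}$.
Under the assumptions of (i) and by~\eqref{EQ:slip}, $F(\Phi)$ would grow without bound, which is impossible.

For (ii), let $E=\Lambda-W\Phi Z$ at $t=N/\Gamma$.
Then
\begin{align}
\Phi=W^{-1}(1-E\Lambda^{-1})\,G^\infty SZ^{-1}\,,
\end{align}
with $\norm{\Lambda^{-1}}\le e^{at}\le e^{2N}$.
We may assume $e^{2N}\norm{E}\le1/2$, as otherwise the claim is trivial.
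A factor $Y$ or $Y^{-1}$ with $\norm{Y-1}\le\eta\le1/2$ changes $F$ by at most $6\eta$.
Therefore
\begin{align}
0\ge F(\Phi)\ge\frac{N\eps}{2}-6\left(2b\eps+10\eps+e^{2N}\norm{E}\right)\,.
\end{align}
For $N=24b+132$ this reads $\norm{E}\ge e^{-2N}\eps$, which proves Result~\ref{RES:nogo}.

\end{document}
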